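\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in,letterpaper,portrait]{geometry}
\usepackage{hyperref}

\newcommand{\leaf}{\bullet}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Reconstructing rooted binary trees from their patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a rooted binary tree with at least $6\ell$ leaves is determined by the set of trees obtained from it by deleting $\ell$ leaves, and that $6\ell$ is best possible whenever $\ell$ is a power of two. This gives the optimal linear bound, $5(n+1)/6$, for the deck reconstruction number $R(n)$ of Clifton et al., which was known to lie between roughly $n/2$ and $n-1$. We also compute $R(n)$ exactly along three infinite sequences, and deduce that $R(n)/n$ does not converge.
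\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

A \textit{rooted binary tree} is a finite rooted tree in which each vertex has zero or two children. Our trees are unlabeled and unordered, so they are the tree shapes of phylogenetics \cite{SempleSteel}. Every nonempty set of leaves in such a tree $T$ induces another rooted binary tree, which we call a \textit{pattern} of $T$ (see Definition~\ref{defn:pattern}). The \textit{$k$-deck} of $T$ is the set of its patterns with $k$ leaves, recorded without multiplicities.

Clifton, Czabarka, Dossou-Olory, Liu, Loeb, Okur, Sz\'ekely, and Wicke \cite{Clifton} initiated the study of the \textit{deck reconstruction number} $R(n)$. For $n\ge 4$, this is the least $k$ such that distinct trees with $n$ leaves have distinct $k$-decks. They found that $R(4)=4$ and $R(5)=5$, and proved for $n\ge 6$ that
\[ 2\lceil n/4\rceil < R(n)\le n-1. \]
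To our knowledge these bounds have not been improved. In particular, they leave open whether a large tree can be recovered after just two of its leaves are deleted.

Questions of this kind go back to Kelly's work on graphs \cite{Kelly}, and the answer depends strongly on the objects. Vatter \cite{Vatter} showed that a composition of $n$ is determined by its set of $\ell$-deletions once $n\ge 3\ell+1$, whereas Monks \cite{Monks} showed that the threshold for integer partitions is quadratic in $\ell$. Linear thresholds are known for graph-theoretic trees \cite{GJST,KNWZ}, although there one deletes arbitrary vertices and records multiplicities.

In this paper we find the optimal linear bound for rooted binary trees.

\begin{theorem}\label{thm:main}
For all $n\ge 4$,
\[ \left\lfloor \frac{2n+5}{3}\right\rfloor \le R(n)\le \frac{5(n+1)}{6}. \]
Moreover, for all $j\ge 0$,
\[ R(5\cdot 2^j-1)=4\cdot 2^j,\qquad R(6\cdot 2^j-1)=5\cdot 2^j,\qquad R(9\cdot 2^j-1)=7\cdot 2^j. \]
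\end{theorem}

Thus $\limsup R(n)/n=5/6$, while $4/5$ and $7/9$ are also limit points. The upper bound has a simple form in terms of deletions.

\begin{corollary}\label{cor:deletions}
Let $\ell\ge 1$. If $n\ge 6\ell$, then distinct trees with $n$ leaves have distinct $(n-\ell)$-decks. If $\ell$ is a power of two, then this fails for $n=6\ell-1$.
\end{corollary}

The case $\ell=1$ recovers the upper bound of \cite{Clifton}.

\subsection{Trees with equal decks}

Write $A\oplus B$ for the tree whose root has the subtrees $A$ and $B$ below it, and $C_m$ for the caterpillar with $m$ leaves. Our extremal trees all descend from one small coincidence.

\begin{example}[\cite{Clifton}]\label{ex:five}
The trees $C_1\oplus(C_2\oplus C_2)$ and $C_2\oplus C_3$ both have the $4$-deck $\{C_4,\ C_2\oplus C_2\}$.
\end{example}

In Section~\ref{section:lower} we attach to each of two such trees a sibling that contains them both and has just one more leaf. This doubles the number of leaves needed to tell the trees apart, and the operation can be repeated. From Example~\ref{ex:five} we obtain two trees with $11$ leaves and equal $9$-decks, then two trees with $23$ leaves and equal $19$-decks, and so on.

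\subsection{Small separators}

For the upper bound we must find a small pattern that occurs in exactly one of two given trees. We write the number of leaves, plus one, as the sum of three statistics, each of which is monotone under pattern containment. A pattern that attains the full height of a tree, or its full number of cherries, has very little freedom in where it can occur. Either kind of pattern may be large, but their sizes trade off against each other.

To use this trade-off in an induction, we keep track of two separating patterns at once. The second is required to have at least two leaves on each side of its root, so that it continues to separate when single leaves are attached above both trees.

Section~\ref{section:tools} sets up patterns and the three statistics. The lower bounds are proved in Section~\ref{section:lower} and the upper bounds in Section~\ref{section:upper}. We do not determine $R(n)$ for every $n$, and Section~\ref{section:future} describes what remains open.

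\section{Patterns and their statistics}\label{section:tools}

From now on, \textit{tree} means rooted binary tree, and trees are considered up to isomorphism. The \textit{size} $|T|$ is the number of leaves of $T$, and $\leaf$ is the tree of size $1$. Every other tree has the form $A\oplus B=B\oplus A$, and we call $A$ and $B$ its \textit{branches}. The \textit{caterpillars} are $C_1=\leaf$ and $C_{m+1}=\leaf\oplus C_m$. They are the only trees of size at most $3$. A tree is \textit{split} if it has two branches, each of size at least $2$.

\begin{definition}\label{defn:pattern}
Let $I$ be a nonempty set of leaves of $T$. Take the smallest connected subgraph containing $I$, root it at its vertex nearest the root of $T$, and suppress all vertices with exactly one child. If the result is $P$, then $I$ is an \textit{occurrence} of $P$. We then say that $P$ is a \textit{pattern} of $T$, or that $T$ \textit{contains} $P$, and write $P\le T$.
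\end{definition}

Containment is a partial order. Suppose that $P\le T$ and $P\not\le T'$. By adding leaves to an occurrence of $P$ in $T$, we obtain patterns of $T$ of every size from $|P|$ to $|T|$, none of which is contained in $T'$. We refer to adding leaves in this way as \textit{padding}.

\begin{definition}
Let $T\ne T'$ be trees of the same size. A \textit{separator} of $T$ and $T'$ is a tree contained in exactly one of them. Let $d(T,T')$ be the least size of a separator.
\end{definition}

Every separator has size at least $4$. By padding, for $k\le |T|$ the $k$-decks of $T$ and $T'$ differ if and only if $k\ge d(T,T')$. Therefore
\begin{equation}\label{eq:R as max}
R(n)=\max\{d(T,T') : T\neq T',\ |T|=|T'|=n\}.
\end{equation}

An occurrence in $A\oplus B$ either lies in one branch or meets both. Hence $X\oplus Y\le A\oplus B$ if and only if $X\oplus Y$ is contained in a branch, or $X\le A$ and $Y\le B$, or $X\le B$ and $Y\le A$. We will use the following immediate consequences throughout.

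\begin{lemma}\label{lem:containment}
Let $X$, $Y$, $A$, and $B$ be trees.
\begin{enumerate}
\item[(a)] If $Y\not\le A$ and $Y\not\le B$, then $X\oplus Y\not\le A\oplus B$.
\item[(b)] If $X\not\le A$, $Y\not\le A$, and $X\oplus Y\not\le B$, then $X\oplus Y\not\le A\oplus B$.
\item[(c)] A split tree is contained in $\leaf\oplus B$ if and only if it is contained in $B$.
\end{enumerate}
\end{lemma}

\subsection{Three monotone statistics}

A \textit{cherry} is a vertex whose two children are leaves, taken together with those leaves.

\begin{definition}
Let $|T|\ge 2$. The \textit{height} $h(T)$ is the largest number of vertices on a path from the root to a leaf. Let $c(T)$ be the number of cherries of $T$. The \textit{slack} $z(T)$ is defined by
\begin{equation}\label{eq:hcz}
h(T)+c(T)+z(T)=|T|+1.
\end{equation}
\end{definition}

\begin{example}
The triple $(h,c,z)$ equals $(m,1,0)$ for $C_m$, $(3,2,0)$ for $C_2\oplus C_2$, and $(4,2,1)$ for $C_3\oplus C_3$.
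\end{example}

Note that $h(T)$ is the size of the largest caterpillar in $T$. Also $c(T)\ge 1$, and the leaves of any $m\ge 1$ cherries of $T$ induce a pattern of size $2m$ with $m$ cherries. For $|X|,|Y|\ge 2$, we have
\begin{equation}\label{eq:strict}
h(X\oplus Y)>h(Y)\qquad\text{and}\qquad c(X\oplus Y)=c(X)+c(Y)>c(Y).
\end{equation}

\begin{lemma}\label{lem:monotone}
If $P\le T$ and $|P|\ge 2$, then $h(P)\le h(T)$, $c(P)\le c(T)$, and $z(P)\le z(T)$. In particular,
\begin{equation}\label{eq:tradeoff}
h(T)+c(T)\le |T|+1.
\end{equation}
\end{lemma}

\begin{proof}
It is enough to consider the deletion of one leaf $v$ from a tree of size at least $3$. The height stays the same or drops by one. If $v$ is not in a cherry, then $c$ is unchanged. If $v$ is in a cherry whose sibling is a leaf, then one cherry is destroyed and another is created, so again $c$ is unchanged. Finally, suppose that $v$ is in a cherry whose sibling is not a leaf. Then $c$ drops by one. Below that sibling is a leaf at least as deep as $v$, so $h$ is unchanged.

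In every case $h+c$ drops by at most one while the size drops by exactly one, so $z$ does not increase. Taking $P=C_2$ gives $z(T)\ge 0$, which is \eqref{eq:tradeoff}.
\end{proof}

The slack is also attained by a pattern of controlled size.

\begin{lemma}\label{lem:slack witness}
Every tree $T$ with $|T|\ge 3$ has a pattern $P$ with $h(P)=h(T)$, $z(P)=z(T)$, and $|P|\le h(T)+2z(T)$.
\end{lemma}

\begin{proof}
As long as some cherry has a sibling that is not a leaf, delete one leaf of that cherry. By the previous proof, this changes neither $h$ nor $z$. We end with a tree $P$ of height at least $3$ in which the sibling of every cherry is a leaf.

Fix a path from the root of $P$ to a deepest leaf, and let $H_1,\dots,H_{h(P)-1}$ be the subtrees hanging from it. The lowest of these is a single leaf, which forms a cherry with the end of the path. Every other cherry lies in some $H_i$, and so does its sibling leaf. Thus $|H_i|\ge 3c(H_i)$, where we set $c(\leaf)=0$, and it follows that $|H_i|-1\ge 2c(H_i)$. Summing over $i$ gives
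\[ |P|-h(P)\ge 2\big(c(P)-1\big). \]
The left side equals $c(P)-1+z(P)$ by \eqref{eq:hcz}. Hence $c(P)-1\le z(P)$, and so $|P|\le h(P)+2z(P)$.
\end{proof}

\section{Trees with equal decks}\label{section:lower}

The examples in \cite{Clifton} use the fact that a pattern can be embedded with two sibling subtrees interchanged. The next definition lets us exploit this freedom at many levels of a tree simultaneously.

\begin{definition}
An \textit{$(N,k)$-triple} consists of trees $(A,A',B)$ such that
\begin{itemize}
\item $|B|=N$,
\item $A$ and $A'$ are distinct patterns of $B$ of size $N-1$, and
\item every pattern of $B$ of size less than $k$ is contained in both $A$ and $A'$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:doubling}
If an $(N,k)$-triple exists, then $R(2^jN-1)\ge 2^jk$ for all $j\ge 0$.
\end{proposition}

\begin{proof}
Let $(A,A',B)$ be an $(N,k)$-triple. Every separator of $A$ and $A'$ is a pattern of $B$, so $d(A,A')\ge k$. By \eqref{eq:R as max}, it now suffices to show that
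\[ (A\oplus B,\ A'\oplus B,\ B\oplus B) \]
is a $(2N,2k)$-triple. The first two conditions are clear.

Let $P\le B\oplus B$ with $|P|<2k$. If $P\le B$, then there is nothing to prove. Otherwise $P=X\oplus Y$ with $X,Y\le B$ and $|X|\le |Y|$. Then $|X|<k$, so $X$ is contained in both $A$ and $A'$. Hence $P$ is contained in both $A\oplus B$ and $A'\oplus B$.
\end{proof}

\begin{lemma}\label{lem:R monotone}
For $n\ge 4$, we have $R(n+1)\ge R(n)$.
\end{lemma}

\begin{proof}
Each pattern of $\leaf\oplus T$ has the form $P$ or $\leaf\oplus P$ with $P\le T$. It follows that $d(\leaf\oplus T,\leaf\oplus T')\ge d(T,T')$.
\end{proof}

\subsection{A case study: combs}

For a word $u=u_1\cdots u_r$ in the letters $1$ and $2$, define the \textit{comb}
\[ K(u):=C_{u_1}\oplus\big(C_{u_2}\oplus(\cdots\oplus(C_{u_r}\oplus C_2))\big). \]
The empty word gives $C_2$. The size of $K(u)$ is $\|u\|+2$, where $\|u\|=u_1+\cdots+u_r$.

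Combs are exactly the trees of size at least $2$ in which every internal vertex has a child with at most two leaves at or below it. This property is preserved by deleting leaves, so every pattern of a comb, other than $\leaf$, is a comb. Also, $K(v)\le K(u)$ whenever $v$ is obtained from $u$ by deleting letters and by changing some $2$s to $1$s. This is the order on compositions studied by Vatter \cite{Vatter}, and the words $(12)^m$ and $(21)^m$ below are his extremal example.

\begin{proposition}\label{prop:combs}
There is a $(3m+3,2m+3)$-triple for each $m\ge 1$, and a $(3m+5,2m+4)$-triple for each $m\ge 0$.
\end{proposition}

\begin{proof}
Let $u$ be a word of length $r$ whose letters alternate, and let $\|v\|\le r$. Match the letters of $v$ greedily, from left to right, with letters of $u$ that are at least as large. Each $1$ in $v$ uses up one position of $u$, and each $2$ uses up at most two, so the matching succeeds. Thus $K(u)$ contains every comb of size at most $r+2$.

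Taking $r=2m$ shows that
\[ \Big(K\big((12)^m\big),\ K\big((21)^m\big),\ K\big((12)^m1\big)\Big) \]
is a $(3m+3,2m+3)$-triple. Taking $r=2m+1$, with the alternating words $(12)^m1$ and $(21)^m2$, shows that
\[ \Big(K\big((12)^m11\big),\ K\big((21)^m2\big),\ K\big((12)^{m+1}\big)\Big) \]
is a $(3m+5,2m+4)$-triple. In each case the first two trees are distinct, because only the second is split.
\end{proof}

\begin{corollary}\label{cor:lower}
We have $R(n)\ge\lfloor (2n+5)/3\rfloor$ for all $n\ge 4$. For all $j\ge 0$,
\[ R(5\cdot 2^j-1)\ge 4\cdot 2^j,\qquad R(6\cdot 2^j-1)\ge 5\cdot 2^j,\qquad R(9\cdot 2^j-1)\ge 7\cdot 2^j. \]
\end{corollary}

\begin{proof}
Propositions~\ref{prop:doubling} and~\ref{prop:combs} give $R(3m+2)\ge 2m+3$ for $m\ge 1$ and $R(3m+4)\ge 2m+4$ for $m\ge 0$. Lemma~\ref{lem:R monotone} then gives $R(3m+3)\ge 2m+3$ for $m\ge 1$. For the displayed bounds, apply Proposition~\ref{prop:doubling} to the triples with parameters $(5,4)$, $(6,5)$, and $(9,7)$.
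\end{proof}

\section{Small separators}\label{section:upper}

We now turn to upper bounds. The quantity that behaves well under induction is the following weighted version of $d$.

\begin{definition}
For distinct trees $T$ and $T'$ of the same size, let $d^*(T,T')$ be the least size of a split separator, or $\infty$ if there is none. The \textit{weight} of the pair is
\[ w(T,T'):=2d(T,T')+d^*(T,T'). \]
\end{definition}

Since $d\le d^*$, we have $3d\le w$. Most of our estimates come from the inequality
\begin{equation}\label{eq:three separators}
w(T,T')\le |P|+|P'|+|Q|,
\end{equation}
which holds for any separators $P$, $P'$, and $Q$, not necessarily distinct, with $Q$ split.

Our bound involves a step function that reflects the doubling in Proposition~\ref{prop:doubling}. For $n\ge 4$, let $j\ge 0$ be the integer with $5\cdot 2^j\le n+1<10\cdot 2^j$, and set
\[
F(n):=\begin{cases}
2\cdot 2^j & \text{if } n+1<6\cdot 2^j, \text{ and}\\
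3\cdot 2^j & \text{if } n+1\ge 6\cdot 2^j.
\end{cases}
\]
This function is nondecreasing, with $F(4)=2$ and $F(n)\ge 3$ for $n\ge 5$. Directly from the definition,
\begin{equation}\label{eq:F}
F(2n+1)=2F(n)\qquad\text{and}\qquad \frac{n+2}{4}\le F(n)\le\frac{n+1}{2}.
\end{equation}

\begin{theorem}\label{thm:weight}
Any two distinct trees $T$ and $T'$ of size $n\ge 4$ satisfy
\[ w(T,T')\le 2n+2+F(n). \]
\end{theorem}

For $n\ge 5$ the right side is at least $2n+5$, and in several cases we will prove this simpler bound. We first treat pairs whose branch sizes differ, for which no induction is needed.

\subsection{Different branch sizes}

\begin{lemma}\label{lem:one split}
Let $T$ and $T'$ have size $n\ge 5$. If $T$ is split and $T'$ is not, then $w(T,T')\le 2n+5$.
\end{lemma}

\begin{proof}
If $T'$ is a caterpillar, then $C_2\oplus C_2$ is a split separator, and so $w(T,T')\le 12$. Otherwise, repeatedly removing a branch of size $1$ from $T'$ leads to a split tree $S$ with
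\[ |S|<n,\qquad h(S)<h(T'),\qquad c(S)=c(T'). \]
By Lemma~\ref{lem:containment}(c), every split pattern of $T$ that is not contained in $S$ is a separator of $T$ and $T'$. Abbreviate $h(T)$, $c(T)$, and $z(T)$ to $h$, $c$, and $z$.

We first claim that there is a separator of size at most $2c+1$. If $c>c(S)$, then the leaves of all the cherries of $T$ induce a split separator of size $2c$. If $c\le c(S)$, then $S$ has a pattern $Y$ of size $2c$ with $c$ cherries. Because $T$ is split, each of its branches has fewer than $c$ cherries, and so neither contains $Y$. By Lemma~\ref{lem:containment}(a), the pattern $\leaf\oplus Y$ of $T'$ is a separator. This proves the claim.

Next, consider a pattern of $T$ of height $h$. Any occurrence of it meets both branches of $T$, and has at least three leaves. We can therefore make it split by adding at most one leaf. Applying this to $C_h$ and to the pattern from Lemma~\ref{lem:slack witness}, we obtain split patterns $Q_h$ and $Q_z$ of $T$ with
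\[ h(Q_h)=h,\quad |Q_h|\le h+1,\qquad z(Q_z)=z,\quad |Q_z|\le h+2z+1. \]

If $h>h(S)$, then $Q_h$ is a separator, and \eqref{eq:three separators} and \eqref{eq:tradeoff} give
\[ w(T,T')\le (2c+1)+2(h+1)\le 2n+5. \]
So assume that $h\le h(S)$. Then $h<h(T')$, which makes $C_{h+1}$ a separator. Since $|S|<n$, Equation~\eqref{eq:hcz} forces $c>c(S)$ or $z>z(S)$. In the first case we have already found a split separator of size $2c$, so
\[ w(T,T')\le 2(h+1)+2c\le 2n+4. \]
In the second case $Q_z$ is a separator by Lemma~\ref{lem:monotone}, and so
\[ w(T,T')\le (h+1)+(2c+1)+(h+2z+1)=2n+5. \qedhere \]
\end{proof}

In the remaining arguments, height and cherries play parallel roles. For a tree $B$ with $|B|\ge 2$, put
\[ m_h(B):=h(B)\qquad\text{and}\qquad m_c(B):=2c(B). \]
For either statistic $s\in\{h,c\}$, the tree $B$ has patterns $Y$ with $s(Y)=s(B)$ of every size from $m_s(B)$ to $|B|$. In this notation, \eqref{eq:tradeoff} becomes
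\begin{equation}\label{eq:m tradeoff}
2m_h(B)+m_c(B)\le 2|B|+2.
\end{equation}

\begin{lemma}\label{lem:both split}
Let $T$ and $T'$ be split trees of size $n$ whose smaller branches have different sizes. Then $w(T,T')\le 2n+2+F(n)$.
\end{lemma}

\begin{proof}
Write $T=A\oplus B$ and $T'=A'\oplus B'$, and denote the sizes of the branches by the corresponding lowercase letters. We may assume that
\[ 2\le a'<a\le b<b'. \]
In particular, $a\ge 3$ and $n\ge 6$. A pattern $Y$ of $B'$ of size $b+1$ is contained in neither branch of $T$. By Lemma~\ref{lem:containment}(a), both $\leaf\oplus Y$ and $C_2\oplus Y$ are separators, and hence
\begin{equation}\label{eq:big branch}
w(T,T')\le 2(b+2)+(b+3)=3b+7.
\end{equation}

We construct further separators from each statistic $s\in\{h,c\}$. Write $m_s=m_s(B)$.
\begin{enumerate}
\item[(i)] Suppose that $s(B)\ge s(B')$. Choose $Y\le B$ of size $\max\{m_s,a\}$ with $s(Y)=s(B)$. Both $A$ and $Y$ are larger than $A'$, and $s(A\oplus Y)>s(B')$ by \eqref{eq:strict}. By Lemma~\ref{lem:containment}(b), the tree $A\oplus Y$ is a split separator.
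\item[(ii)] Suppose that $s(B)<s(B')$. Then $B'$ has a pattern not contained in $B$ of size $m_s+e_s$, where $e_h=1$ and $e_c=2$. Pad it in $B'$ to a pattern $Y$ of size $\max\{m_s+e_s,a+1\}$. Neither branch of $T$ contains $Y$, so $\leaf\oplus Y$ is a separator and $C_2\oplus Y$ is a split separator.
\end{enumerate}

Suppose first that $m_s<a$ for some $s$. Then (i) gives a split separator of size $2a$, or (ii) gives one of size $a+3\le 2a$. Thus $w(T,T')\le 6a$. Averaging this with \eqref{eq:big branch} yields
\[ w(T,T')\le \tfrac13\cdot 6a+\tfrac23(3b+7)<2n+5. \]

Now suppose that $m_h,m_c\ge a$. The statistic $h$ provides a split separator of size $a+m_h$ or $3+m_h$. The statistic $c$ provides a separator of size $a+m_c$ or $3+m_c$. Since $a\ge 3$, the inequalities \eqref{eq:three separators} and \eqref{eq:m tradeoff} give
\[ w(T,T')\le 2(a+m_h)+(a+m_c)\le 2n+2+a. \]
This is enough if $a\le F(n)$. If instead $a\ge F(n)+1$, then \eqref{eq:big branch} and \eqref{eq:F} give
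\[ w(T,T')\le 3n-3F(n)+4\le 2n+2+F(n). \qedhere \]
\end{proof}

\subsection{Equal branch sizes}

We can now carry out the induction.

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
The two trees of size $4$ have the split separator $C_2\oplus C_2$, so their weight is $12=2\cdot 4+2+F(4)$. Let $n\ge 5$, and assume the theorem for smaller sizes. By Lemmas~\ref{lem:one split} and~\ref{lem:both split}, we may suppose that
\[ T=A\oplus B,\qquad T'=A'\oplus B',\qquad |A|=|A'|=a\le b=|B|=|B'|. \]

\medskip\noindent\textit{Case 1: $a=b$.}
Since $T\ne T'$, one of the trees has a branch $Y$ that is not a branch of the other. All four branches have the same size, so neither branch of the other tree contains $Y$. Hence $\leaf\oplus Y$ and $C_2\oplus Y$ are separators, and $w(T,T')\le 3n/2+4\le 2n+5$.

\medskip\noindent\textit{Case 2: $a<b$ and $B\ne B'$.}
Let $P$ be a smallest separator of $B$ and $B'$, and let $Q$ be a smallest split separator of $B$ and $B'$. Then $|P|\le|Q|$, and by induction
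\[ 2|P|+|Q|\le 2b+2+F(b)\le 2b+2+F(n). \]
If $a=1$, then $\leaf\oplus P$ and $Q$ separate $T$ and $T'$, by parts (a) and (c) of Lemma~\ref{lem:containment}. Thus $w(T,T')\le 2|P|+|Q|+2\le 2n+2+F(n)$.

Now let $a\ge 2$. If $Y$ is any separator of $B$ and $B'$ with $|Y|>a$, then Lemma~\ref{lem:containment}(a) shows that $\leaf\oplus Y$ and $C_2\oplus Y$ separate $T$ and $T'$. When $|P|>a$, we use $\leaf\oplus P$ and $C_2\oplus Q$ to obtain
\[ w(T,T')\le 2|P|+|Q|+4\le 2n+2+F(n). \]
When $|P|\le a$, we pad $P$ to a separator $Y$ of $B$ and $B'$ of size $a+1$. This gives $w(T,T')\le 3a+7\le 2n+5$.

\medskip\noindent\textit{Case 3: $a<b$ and $B=B'$.}
Here $A\ne A'$, so $a\ge 4$. Let $X$ be a smallest separator of $A$ and $A'$, say with $X\le A$ and $X\not\le A'$, and put $x=|X|$. By induction, and by \eqref{eq:F} together with $n\ge 2a+1$, we have
\begin{equation}\label{eq:case three}
3x\le 2a+2+F(a)\qquad\text{and}\qquad F(a)+2\le 2F(a)\le F(n).
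\end{equation}

If $X\not\le B$, then $\leaf\oplus X$ and $C_2\oplus X$ are separators by Lemma~\ref{lem:containment}(a), and
\[ w(T,T')\le 3x+4\le 2a+6+F(a)\le 2n+2+F(n). \]
If $X\le B$ but $X\oplus X\not\le B$, then $X\oplus X$ is a split separator by Lemma~\ref{lem:containment}(b), and
\[ w(T,T')\le 6x\le 4a+4+2F(a)\le 2n+2+F(n). \]

It remains to consider $X\oplus X\le B$, in which case $2x\le b$. For each $s\in\{h,c\}$, choose $Y_s\le B$ of size $\max\{m_s(B),a+1\}$ with $s(Y_s)=s(B)$. Neither $X$ nor $Y_s$ is contained in $A'$, and $X\oplus Y_s\not\le B$ by \eqref{eq:strict}. Thus $X\oplus Y_s$ is a split separator, again by Lemma~\ref{lem:containment}(b).

If $|Y_s|=a+1$ for some $s$, then $b\ge a+1$ and \eqref{eq:F} give
\[ w(T,T')\le 3(x+a+1)\le \tfrac32 b+3(a+1)\le \tfrac94(n+1)\le 2n+2+F(n). \]
Otherwise $|Y_s|=m_s(B)$ for both statistics. Then \eqref{eq:m tradeoff} and \eqref{eq:case three} give
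\[ w(T,T')\le 3x+2m_h(B)+m_c(B)\le 2n+4+F(a)\le 2n+2+F(n). \]
This completes the induction.
\end{proof}

The results of Section~\ref{section:intro} now follow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds are Corollary~\ref{cor:lower}. Since $3d\le w$, Theorem~\ref{thm:weight} and \eqref{eq:R as max} give
\begin{equation}\label{eq:refined}
R(n)\le\frac{2(n+1)+F(n)}{3}.
\end{equation}
By \eqref{eq:F}, this is at most $5(n+1)/6$. When $n+1$ equals $5\cdot 2^j$, $6\cdot 2^j$, or $9\cdot 2^j$, the value of $F(n)$ is $2\cdot 2^j$, $3\cdot 2^j$, or $3\cdot 2^j$, respectively. The right side of \eqref{eq:refined} is then $4\cdot 2^j$, $5\cdot 2^j$, or $7\cdot 2^j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:deletions}]
If $n\ge 6\ell$, then $5(n+1)/6<n-\ell+1$, and so $R(n)\le n-\ell$. If $\ell=2^j$ and $n=6\ell-1$, then $R(n)=5\ell>n-\ell$.
\end{proof}

\begin{example}
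Corollary~\ref{cor:lower}, Lemma~\ref{lem:R monotone}, and \eqref{eq:refined} determine the first values of $R(n)$.
\[
\begin{array}{|c||c|c|c|c|c|c|c|c|c|}
\hline
n & 4&5&6&7&8&9&10&11&12\\ \hline
R(n) & 4&5&5&6&7&8&8&10&10\\ \hline
\end{array}
\]
\end{example}

\section{Further directions}\label{section:future}

The most immediate question is the value of $R(n)$ between the sizes covered by Theorem~\ref{thm:main}. The first case that our bounds leave undecided is $R(13)\in\{10,11\}$. Applying \eqref{eq:refined} with $n=10\cdot 2^j-2$ shows that
\[ \frac23\le\liminf_{n\to\infty}\frac{R(n)}{n}\le\frac{23}{30}. \]
What is this lower limit? Is $R(n)/n$ asymptotic to a periodic function of $\log_2 n$? What is the exact threshold in Corollary~\ref{cor:deletions} when $\ell$ is not a power of two?

One can also vary the objects. The doubling in Proposition~\ref{prop:doubling} depends on interchanging two branches, which is not possible for plane binary trees. Is the corresponding constant for plane trees equal to $2/3$, as it is for compositions? For unrooted binary trees, on the other hand, patterns have additional ways to embed, and it would be interesting to know whether the constant there exceeds $5/6$.

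\begin{thebibliography}{9}

\bibitem{Clifton}
Ann Clifton, \'Eva Czabarka, Audace Dossou-Olory, Kevin Liu, Sarah Loeb, Utku Okur, L\'aszl\'o Sz\'ekely, and Kristina Wicke.
\newblock Decks of rooted binary trees.
\newblock arXiv:2311.02255, 2023.

\bibitem{GJST}
Carla Groenland, Tom Johnston, Alex Scott, and Jane Tan.
\newblock Reconstruction from smaller cards.
\newblock arXiv:2103.13359, 2021.

\bibitem{Kelly}
Paul J. Kelly.
\newblock A congruence theorem for trees.
\newblock {\em Pacific Journal of Mathematics}, 7:961--968, 1957.

\bibitem{KNWZ}
Alexandr V. Kostochka, Mina Nahvi, Douglas B. West, and Dara Zirlin.
\newblock Trees with at least $6\ell+11$ vertices are $\ell$-reconstructible.
\newblock arXiv:2307.10035, 2023.

\bibitem{Monks}
Maria Monks.
\newblock The solution to the partition reconstruction problem.
\newblock {\em Journal of Combinatorial Theory, Series A}, 116:76--91, 2009.

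\bibitem{SempleSteel}
Charles Semple and Mike Steel.
\newblock {\em Phylogenetics}.
\newblock Oxford University Press, 2003.

\bibitem{Vatter}
Vincent Vatter.
\newblock Reconstructing compositions.
\newblock {\em Discrete Mathematics}, 308:1524--1530, 2008.

\end{thebibliography}

\end{document}
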